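\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathsf{1}}
\newcommand{\bL}{\overline{\Lambda}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[Delocalization for $(\nabla+\Delta)$-pinning models]{Delocalization for
$(d+1)$-dimensional pinning models\\ with $(\nabla+\Delta)$-interaction}
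\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\delta$-pinning of a real-valued interface over $\Z^d$ whose energy
contains both a gradient and a Laplacian term. For $d=1$, Borecki and Caravenna
proved that any positive reward localizes the field, for essentially arbitrary
potentials. For $d\ge2$ the same is known for uniformly convex gradient models and for the
Gaussian membrane model. We show that weak pinning can nevertheless fail
in every dimension $d\ge2$, with no wall and no disorder. For harmonically
coupled chains with a double-well gradient potential, and for the membrane model
perturbed by a cosine of the gradient, the critical reward $\gep_c$ is
\emph{strictly positive} at low temperature, and $\log\gep_c$ is of the order of
the inverse temperature. In the first model the delocalized field has macroscopic
height and a number of contacts of surface order, and $\gep_c$
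vanishes if either the Laplacian term or the non-convexity is removed.
\end{abstract}

\maketitle

\section{Introduction}

We consider a random interface $\{(x,\phi(x))\}_{x\in\Lambda}$ over a box
$\Lambda\subset\Z^d$, which earns a reward $\gep\ge0$ at each site where it
touches the plane $\phi=0$. Its energy is built from two potentials $V_1$ and
$V_2$, acting on slopes and on curvatures. We ask whether an arbitrarily small
reward binds the interface to the plane. For $d=1$ the answer is positive under
minimal assumptions \cite{BC}. We prove that for every $d\ge2$ it can be negative.

\subsection{The models}

Let $d\ge2$. For convenience, $N$ is always a multiple of $8$. We write
\begin{gather*}
 \nabla_i\phi(x):=\phi(x+e_i)-\phi(x),\\
 \Delta_i\phi(x):=\phi(x+e_i)+\phi(x-e_i)-2\phi(x),\qquad
 \Delta:=\Delta_1+\dots+\Delta_d .
\end{gather*}
We study two extensions of the chain of \cite{BC}. Both reduce to it, up to an
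additive constant in the energy, when $d=1$.

In the \emph{array}, copies of the chain are indexed by the torus
$T:=(\Z/N\Z)^{d-1}$ and coupled harmonically. We take
$\Lambda:=\{1,\dots,N-1\}\times\{1,\dots,N\}^{d-1}$. The field $\phi(t,y)$ is
$N$-periodic in $y$ and vanishes for $t\notin\{1,\dots,N-1\}$, and
\begin{equation}\label{eq:Harr}
 \cH(\phi):=\sum_{y\in T}\Bigg[\sum_{t=0}^{N-1}V_1(\nabla_1\phi(t,y))
 +\sum_{t=0}^{N}V_2(\Delta_1\phi(t,y))\Bigg]
 +\frac12\sum_{x\in\Lambda}\sum_{j=2}^d(\nabla_j\phi(x))^2 .
\end{equation}

In the \emph{membrane}, all directions play the same role. We take
$\Lambda:=\{1,\dots,N-1\}^d$, the field vanishes outside $\Lambda$, and
\begin{equation}\label{eq:Hmem}
 \cH(\phi):=\sum_{x}\sum_{i=1}^dV_1(\nabla_i\phi(x))+\sum_xV_2(\Delta\phi(x)),
\end{equation}
where we keep the terms that involve at least one site of $\Lambda$.

In both cases, the pinning model at inverse temperature $\beta>0$ is
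\begin{equation}\label{eq:model}
 \bbP_{\gep,N}(\dd\phi):=\frac{e^{-\beta\cH(\phi)}}{\cZ_{\gep,N}}
 \prod_{x\in\Lambda}\big(\gep\,\delta_0(\dd\phi(x))+\dd\phi(x)\big).
\end{equation}
Here $\cZ_{\gep,N}$ is the partition function, and expectation is denoted by
$\bbE_{\gep,N}$. We use the following conditions on the potentials, where
$L<\infty$ is a constant.
\begin{itemize}
\item[(C1)] For $i=1,2$, the function $V_i:\R\to[0,\infty)$ is even and
$V_i(t)-Lt^2/2$ is concave.
\item[(C2)] $V_1(t)\ge t^2/L-L$ for all $t\in\R$.
\item[(C3)] $V_1$ vanishes exactly at $\pm1$, and $V_2$ vanishes exactly at $0$.
\end{itemize}
An example satisfying all three is
\begin{equation}\label{eq:example}
 V_1(t)=\frac{(t^2-1)^2}{1+t^2},\qquad V_2(t)=\frac{t^2}{2}.
\end{equation}
With a double-well $V_1$, the energy \eqref{eq:Harr} is a lattice version of the
Kohn--M\"uller model of twinned crystals \cite{KM,GM}.

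\subsection{Free energy and the critical reward}

The \emph{free energy} and the \emph{critical reward} are
\begin{equation}\label{eq:F}
 F(\gep):=\limsup_{N\to\infty}\frac1{N^d}\log\frac{\cZ_{\gep,N}}{\cZ_{0,N}},
 \qquad \gep_c:=\sup\{\gep\ge0:\ F(\gep)=0\}.
\end{equation}
All our lower bounds on $F$ also hold with $\liminf$ in place of $\limsup$. The
model is \emph{localized} for $\gep>\gep_c$ and \emph{delocalized} for
$\gep<\gep_c$. The transition is called \emph{trivial} if $\gep_c=0$.

For $d=1$, Caravenna and Deuschel \cite{CD} found that $\gep_c>0$ when the
interaction is purely Laplacian. Borecki and Caravenna \cite{BC} then showed that
adding a symmetric gradient potential, convex or not and under very weak growth
conditions, always gives $\gep_c=0$. Their theorem covers \eqref{eq:example} at
every temperature.

For $d\ge2$ the known results all give a trivial transition. For Gaussian and
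uniformly convex gradient interactions see \cite{DMRR,DV,IV,BV} and the survey
\cite[\S5]{V}. For the Gaussian membrane model, Sakagawa \cite{Sa} proved that
$\gep_c=0$ in every dimension $d\ge2$, and Schweiger \cite{Sc} described the
localized field for $d\ge4$. Thus even the one-dimensional exception
disappears. The known obstructions to weak pinning for $d\ge2$ are external to
the interface, such as a hard wall \cite{CV} or a random field \cite{KO}.

Our main result is that the self-interaction alone can produce a delocalized
phase. To our knowledge this is the first such result for a real-valued
interface in dimension $d\ge2$.

\begin{thm}\label{th:main}
Let $d\ge2$ and consider one of the following two cases:
\begin{itemize}
\item[(A)] the array with potentials satisfying {\rm(C1)--(C3)}, for which we set
$r_N:=N^{d-1}$;
\item[(B)] the membrane with $V_1(t)=1+\cos(\pi t)$ and $V_2(t)=t^2/2$, for which
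we set $r_N:=N^{d-1/2}$.
\end{itemize}
There are constants $c,C,\beta_0\in(0,\infty)$ such that, for every
$\beta\ge\beta_0$,
\begin{equation}\label{eq:main}
 e^{c\beta}\le\gep_c\le e^{C\beta}.
\end{equation}
Moreover there is $b=b(\beta)<\infty$ such that, for all $\gep\le e^{c\beta}$,
all large $N$ and every interval $I\subset\R$ of length one,
\begin{equation}\label{eq:path}
 \frac{\cZ_{\gep,N}}{\cZ_{0,N}}\le e^{b\,r_N},\qquad
 \bbE_{\gep,N}\Big[e^{\#\{x\in\Lambda:\ \phi(x)\in I\}}\Big]\le e^{b\,r_N}.
\end{equation}
\end{thm}

By \eqref{eq:path}, the number of contacts is $O(r_N)$ with overwhelming
probability. Also, for $k\ge1$, the expected number of sites with $|\phi(x)|\le k$ is
$O(k\,r_N)$. In case (A) the number of contacts is therefore at most of surface
order, and the height at a typical site is at least of order $N$.

Our second result shows that, for the array, both the non-convexity and the
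Laplacian term are needed.

\begin{thm}\label{th:trivial}
Let $d\ge2$ and $\beta>0$, and assume {\rm(C1)} and {\rm(C2)}. Suppose that either
\begin{itemize}
\item[(i)] $V_1$ and $V_2$ are convex, and the model is the array or the membrane; or
\item[(ii)] $V_2\equiv0$, and the model is the array.
\end{itemize}
Then there is $c>0$ such that $F(\gep)\ge c\,\gep^{d/(d-1)}$ for all
$\gep\in(0,1]$. In particular $\gep_c=0$.
\end{thm}

The one-dimensional picture is thus reversed. There, a mixed interaction
always behaves like its gradient part. Here, adding the Laplacian term to a
gradient model with $\gep_c=0$ gives $\gep_c>0$ in case (A). Adding a bounded
gradient term to the Gaussian membrane model has the same effect in case (B).

The heuristic reason is that at low temperature the interface acquires a
spontaneous tilt. To stay near the plane it must zigzag, and every fold costs
bending energy. If the folds are at distance $\ell$ from each other, the cost
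per site and the density of contacts are both of order $1/\ell$, so a small
reward loses for every $\ell$. For $d=1$ a fold is a point, and its positional
entropy $\log\ell$ exceeds any fixed cost. For $d\ge2$ a fold is a hypersurface,
and this entropy is absent.

\begin{rem}\rm
Each case of Theorem~\ref{th:main} has a limitation that the other does not. In
case (A) the chains can be chosen to satisfy all the assumptions of \cite{BC},
but the model is anisotropic. In case (B) the model has all the lattice symmetries and
contains the full Laplacian, but $V_1$ is bounded. We expect \eqref{eq:main} to
hold also for the membrane with the potentials \eqref{eq:example}, but we have not
proved it. We do not determine the order of the transition.
\end{rem}

\begin{rem}\rm
Several tools below are classical. Gaussian domination and chessboard estimates
come from \cite{FSS,FL,FILS}. They were applied to non-convex gradient fields in
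\cite{BK}, and reflection positivity was applied to ground states of a
Kohn--M\"uller energy in \cite{GM}. The Fourier argument in \S\ref{sec:mem} is
that of Fr\"ohlich and Park \cite{FP}. The Cauchy--Schwarz step in the proof of
\eqref{eq:Y3} follows the lower bound on the density in \cite{BC}.
\end{rem}

\subsection{Organization of the paper}

The proof of Theorem~\ref{th:main} has three parts:
\begin{itemize}
\item in section~\ref{sec:contour} we show that, for every configuration, all the
contacts lie in one connected set which is dense in defects of the slope;
\item in section~\ref{sec:peierls} we prove that defects are exponentially
unlikely when $\gep=0$;
\item in section~\ref{sec:ub} we combine these facts into an upper bound on
$\cZ_{\gep,N}$.
\end{itemize}
Theorem~\ref{th:trivial} is proved in section~\ref{sec:lb}. Two inequalities for
harmonically coupled chains are proved in Appendix~\ref{sec:chess}.

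\subsection{Some notation and basic inequalities}

Distances in $\Z^d$ are taken in the supremum norm, and ``connected'' refers to
nearest-neighbor edges. We denote by $\bL$ the set of sites at distance at most
one from $\Lambda$. For a function $f$ and a set $S$ we write
$f(S):=\sum_{x\in S}f(x)$. Except in section~\ref{sec:lb}, the constants $c,C>0$
depend only on $d$ and on the potentials, while $b$ may also depend on $\beta$.
Their values can change from line to line.

By (C1), which also holds in case (B), for every $t$ there is $p\in\R$ such that
$0\le V_i(t+u)\le V_i(t)+pu+Lu^2/2$ for all $u$. This forces $p^2\le2LV_i(t)$, so
\begin{equation}\label{eq:taylor}
 V_i(t+u)\le V_i(t)+C\sqrt{V_i(t)}\,|u|+Cu^2 .
\end{equation}
Let $\eta:=\min\{1/2,\beta^{-1/2}\}$, let $A$ be a set of sites, and let $u$ be
uniform on $[-\eta,\eta]^A$. The linear terms $pu$ have mean zero, so the average of
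$\cH(\phi+u)$ is at most $\cH(\phi)+C\eta^2|A|$. By Jensen's inequality,
\begin{equation}\label{eq:release}
 e^{-\beta\cH(\phi)}\le(C/\eta)^{|A|}\int_{[-\eta,\eta]^A}e^{-\beta\cH(\phi+u)}\,\dd u .
\end{equation}
The same holds for any other energy made of the same local terms.

\section{A contour viewpoint}\label{sec:contour}

This section is deterministic: $\phi:\Z^d\to\R$ is an arbitrary function and
$\Lambda$ is a box.

\subsection{Defects and clusters}

For $x\in\Lambda$ let $n_i(x)$ be the integer nearest to $\nabla_i\phi(x)$, with
ties broken towards zero. For $x\notin\Lambda$ set $n_i(x):=0$. The
\emph{defect} at $x$ is
\begin{equation}\label{eq:D}
 D(x):=\ind_{\{n_1(x)=0\}}+\sum_{i,j=1}^d|\nabla_jn_i(x)| .
\end{equation}
It vanishes when the rounded slope is locally constant and its first component
is non-zero. It does not change when a constant is added to $\phi$.

Set $\sigma(x):=1$ if $\phi(x)\ge0$ and $\sigma(x):=-1$ otherwise, and let
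\[
 X:=\{x\in\Z^d:\ D(x)\ge1,\ \text{ or }\ |\phi(x)|\le1,\ \text{ or }\
 \nabla_j\sigma(x)\ne0\text{ for some }j\}.
\]
A \emph{cluster} is a connected component of $\{x:\dist(x,X)\le4\}$. The set
$\Lambda^c$ is contained in $X$, and it is connected because $d\ge2$. Hence one
cluster $\gamma_\infty$ contains $\Lambda^c$, and all the others are subsets of
$\Lambda$.

Let $f$ be one of the functions $\sigma$, $n_i$, $\sigma n_i$. Then
$\nabla f(x)=0$ for $x\notin X$. For every finite cluster $\gamma$ there is a
function $f^\gamma$ such that
\begin{equation}\label{eq:fgamma}
 \nabla_jf^\gamma(x)=\ind_\gamma(x)\,\nabla_jf(x)\quad\text{for all }x,j,
 \qquad f^\gamma=0\ \text{ on }\Lambda^c .
\end{equation}
Indeed, the edges of an elementary square are based at three sites
$x,x+e_i,x+e_j$. If one of them is in $X\cap\gamma$, all three are in $\gamma$.
Otherwise $\ind_\gamma\nabla f$ vanishes on the four edges. In both cases its
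circulation is zero, so it is a gradient, and its primitive is constant on $\Lambda^c$.

An edge along which $f^\gamma$ changes has both endpoints in $\gamma$. Therefore
\begin{equation}\label{eq:vanish}
 f^\gamma=0\ \text{ on every connected set that contains $\Lambda^c$ and does not meet $\gamma$.}
\end{equation}

We first show that every cluster is dense in defects. The idea is that $|\phi|$
has a convex kink wherever $\phi$ changes sign. Within the same cluster this must be
compensated by concave kinks, which can only come from defects.

\begin{prop}\label{th:cluster}
Every cluster $\gamma$ satisfies $|\gamma\cap\bL|\le C_0\,D(\gamma\cap\bL)$, where
$C_0:=2\cdot17^d$.
\end{prop}

\begin{proof}
For each $i$ we have $\sum_{x\in\gamma}\nabla_i(\sigma n_i)(x)=0$. For finite
$\gamma$ this follows from \eqref{eq:fgamma}. For $\gamma_\infty$ it follows by
subtraction, since $\sigma n_i$ has finite support. Now
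\[
 \nabla_i(\sigma n_i)(x)=\sigma(x+e_i)\,\nabla_in_i(x)+n_i(x)\,\nabla_i\sigma(x).
\]
The last term is non-negative, because neither of its factors can have the sign
opposite to that of $\nabla_i\phi(x)$. When it is non-zero it is at least $2$. Call $x$
a \emph{crossing} if this term is non-zero for some $i$. Crossings belong to
$X\cap\Lambda$, and $\nabla n$ vanishes outside $\bL$. Hence $\gamma$ contains at most
$\frac12D(\gamma\cap\bL)$ crossings.

It remains to show that each site of $\gamma\cap\bL$ is within distance $8$ of a
site of $\gamma\cap\bL$ which is a crossing or has $D\ge1$. Each site of
$\gamma\cap\bL$ is within distance $4$ of some $x\in X\cap\gamma$. We can take
$x\in\bL$, because $\bL\setminus\Lambda\subset X$. The ball $B$ of radius $4$
around $x$ lies in $\gamma$, so we may assume that $D=0$ on $B\cap\bL$.

Then $B\subset\Lambda$, the vector $n$ is constant on $B$, and
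$\nu:=\max_i|n_i(x)|\ge1$. Since $x\in X$ and $D(x)=0$, we have
$|\phi(x)|\le\nu+\frac12$. Choose $i$ with $|n_i(x)|=\nu$. The eight increments of
$\phi$ between $x-4e_i$ and $x+4e_i$ have the same sign, and each has modulus at
least $\nu-\frac12$. As $4(\nu-\frac12)>\nu+\frac12$, the field changes sign along
this segment. Thus $B$ contains a crossing.
\end{proof}

\subsection{A connected set containing all the contacts}

Proposition~\ref{th:cluster} alone is not enough, because small isolated
clusters occur with positive density at any temperature. The next result shows
that those which contain a contact can be linked to the boundary at a bounded
relative cost.

\begin{prop}\label{th:animal}
There is a connected set $R\subset\bL$ which contains $\bL\setminus\Lambda$ and
every $x\in\Lambda$ with $|\phi(x)|\le1$, and which satisfies
\[
 |R|\le C_1\,D(R),\qquad C_1:=C_0+4 .
\]
\end{prop}

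\begin{proof}
Consider the connected sets $Q\supset\gamma_\infty$ which contain every cluster
that they meet, and which satisfy $|Q\cap\bL|\le C_1D(Q\cap\bL)$. By
Proposition~\ref{th:cluster}, $\gamma_\infty$ is one of them. Let $Q$ be a maximal
one and set $R:=Q\cap\bL$, which is connected. We assume that some $x\notin Q$ has
$|\phi(x)|\le1$, and derive a contradiction.

Let $x^-$ and $x^+$ be the first sites of $Q$ reached from $x$ in the directions
$-e_1$ and $+e_1$. They are in $\Lambda$, since $\gamma_\infty$ contains all sites
within distance $4$ of $\Lambda^c$. Every edge of the segment $[x^-,x^+]$ has an
endpoint outside $Q$. So for $f=\sigma$ and for $f=n_1$, by \eqref{eq:fgamma} and
\eqref{eq:vanish},
\begin{equation}\label{eq:seg}
 f(z)-f(x^-)=\sum_{\gamma:\ \gamma\cap Q=\emptyset}f^\gamma(z),\qquad z\in[x^-,x^+].
\end{equation}
The right side vanishes at $z=x^+$. Hence we can define
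\[
 s:=\sigma(x^-)=\sigma(x^+),\qquad k:=n_1(x^-)=n_1(x^+).
\]
Let $I:=(x^-,x]$ if $sk\ge0$, and $I:=[x,x^+)$ if $sk<0$. Let $\cC$ be the family
of clusters that meet $I$, and set $W:=\sum_{\gamma\in\cC}D(\gamma)$. These
clusters are disjoint from $Q$. One of them contains $x$, so $W\ge1$ by
Proposition~\ref{th:cluster}.

By \eqref{eq:vanish} applied to $Q\cup I$, only the clusters of $\cC$ contribute to
\eqref{eq:seg} when $z\in I$. We bound $|n_1^\gamma(z)|$ by the total variation of
$n_1^\gamma$ along the half-line from $z$ in direction $e_2$. These half-lines are
disjoint for different $z\in I$, hence
\begin{equation}\label{eq:dev}
 \sum_{z\in I}|n_1(z)-k|\le\sum_{\gamma\in\cC}\sum_{z\in\gamma}|\nabla_2n_1(z)|\le W .
\end{equation}
We claim that $|I|\le4W$. If $sk>0$, then $s\phi(x^-)\ge0$ gives
\[
 1\ge s\big(\phi(x)-\phi(x^-)\big)
 \ge\sum_{z\in[x^-,x)}\Big(|k|-|n_1(z)-k|-\tfrac12\Big)\ge\tfrac12|I|-W .
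\]
If $sk<0$, the same computation applies to $s(\phi(x)-\phi(x^+))$. If $k=0$, each
$z\in I$ either contributes at least one to the left side of \eqref{eq:dev}, or has
$D(z)\ge1$ and lies in a cluster of $\cC$. Then $|I|\le2W$. The claim follows.

Now add $I$ and the clusters of $\cC$ to $Q$. The new set is connected and
contains every cluster that it meets. We have added at most $4W+C_0W=C_1W$ sites
and total defect $W$. This contradicts the maximality of $Q$.
\end{proof}

\section{Some bounds on the defects}\label{sec:peierls}

We now prove a Peierls estimate for the free model. Its error term must be
$o(N^d)$: an error $\delta N^d$, however small $\delta$ is, would not lead to
$F(\gep)=0$. In case (A) the definition \eqref{eq:D} is applied to the periodic
field on $\Z^d$.

\begin{prop}\label{th:peierls}
In cases {\rm(A)} and {\rm(B)} there is $\theta>0$ with the following property.
For every $\kappa>0$ and every sufficiently large $\beta$, there is $b$ such that
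for all large $N$ and all $S\subset\bL$
\[
 \bbE_{0,N}\big[e^{\theta\beta D(S)}\big]\le e^{\kappa\beta|S|+b\,r_N}.
\]
\end{prop}

\subsection{Reduction to the local energy}

In case (A) we write $s_t(y):=\phi(t,y)-\phi(t-1,y)$ for the slopes. For $x=(t,y)$
with $1\le t\le N$ we set $h:=h^\parallel+h^\perp$, where
\[
 h^\parallel(x):=V_1(s_t(y))+V_2\big(s_t(y)-s_{t-1}(y)\big),\qquad
 h^\perp(x):=\frac12\sum_{j=2}^d(\nabla_j\phi(x))^2 ,
\]
and $h:=0$ for other values of $t$. In case (B) we set, for $x\in\Z^d$,
\[
 h(x):=\ind_\Lambda(x)\sum_iV_1(\nabla_i\phi(x))+\sum_{i,j}(\nabla_i\nabla_j\phi(x))^2 .
\]
Call $x$ \emph{interior} if $x,x+e_1,\dots,x+e_d\in\Lambda$, and let
$\bar h(x):=\sum_{|z-x|\le2}h(z)$. We claim that
\begin{equation}\label{eq:Dh}
 D(x)\le C\big(\bar h(x)+\ind_{\{x\text{ is not interior}\}}\big),\qquad x\in\bL .
\end{equation}

First, $D(x)\le C(1+\bar h(x))$ for all $x\in\bL$. In case (A) this follows from
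(C2). In case (B) it is clear for interior $x$. For the other $x$ it holds because
$\nabla\phi$ vanishes at some site within distance $2$ of $x$.

It remains to check that $D(x)=0$ when $x$ is interior and $\bar h(x)$ is below a
positive constant. In case (B), each $\nabla_i\phi(x)$ is then close to an odd
integer, and $\nabla_i\phi(x+e_j)$ is close to the same one. In case (A), the
transverse gradients at $x$ and $x+e_j$ are close to $0$, and $\nabla_1\phi(x)$ and
$\nabla_1\phi(x+e_j)$ are close to $\pm1$. These last two have the same sign. For
$j=1$ the reason is that $V_2$ is positive near $\pm2$. For $j\ge2$ the reason is that their
difference equals $\nabla_j\phi(x+e_1)-\nabla_j\phi(x)$. This proves \eqref{eq:Dh}.

Only $O(N^{d-1})$ sites of $\bL$ are not interior. Hence
Proposition~\ref{th:peierls} follows if we prove that, for every $\kappa>0$ and
every sufficiently large $\beta$,
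\begin{equation}\label{eq:goal}
 \bbE_{0,N}\big[e^{\frac\beta4h(S)}\big]\le e^{\kappa\beta|S|+b\,r_N}.
\end{equation}
Here $S$ is any subset of $\{1,\dots,N\}\times T$ in case (A), and any finite
subset of $\Z^d$ in case (B).

\subsection{The membrane}\label{sec:mem}

Let $\mathrm E$ be expectation for the centered Gaussian field on $\Lambda$ with
weight $\exp(-\frac\beta2\sum_x(\Delta\phi(x))^2)$, and let $\cZ^G$ be its
normalization. Let $\cE$ be the set of edges with an endpoint in $\Lambda$, and let
$w:=e^{-\beta V_1}$. Expanding $e^{\beta\cos(\pi t)}$ in a power series gives
\[
 w(t+1)=\sum_{k\in\Z}c_k\,e^{i\pi kt},\qquad c_k\ge0,\qquad\sum_kc_k=1,\qquad
 c_0\ge c/\sqrt\beta\quad(\beta\ge1).
\]
The Fourier coefficients of $w$ itself are $(-1)^kc_k$. We compare everything with
\[
 \cZ^*:=\mathrm E\Big[\prod_{e\in\cE}w(\nabla_e\phi+1)\Big]
 =\sum_{k\in\Z^\cE}\ \prod_{e\in\cE}c_{k_e}\
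 \mathrm E\big[e^{i\pi\sum_ek_e\nabla_e\phi}\big],
\]
in which all the terms are non-negative.

For real linear functionals $\lambda,\chi$ of the field we have
$|\mathrm E[e^{\lambda+i\chi}]|=\mathrm E[e^\lambda]\,\mathrm E[e^{i\chi}]$. Let
$\cE'\subset\cE$. We expand the product over $\cE\setminus\cE'$, take absolute
values, and compare with the terms of $\cZ^*$ that have $k=0$ on $\cE'$. This gives
\begin{equation}\label{eq:FP}
 \mathrm E\Big[e^\lambda\prod_{e\in\cE\setminus\cE'}w(\nabla_e\phi)\Big]
 \le c_0^{-|\cE'|}\,\mathrm E[e^\lambda]\,\cZ^* .
\end{equation}
Let $q:=\sum_{x\in S}\sum_{i,j}(\nabla_i\nabla_j\phi(x))^2$. The function
$e^{\beta q/4}$ is a Gaussian average of functions $e^\lambda$, so it can replace
$e^\lambda$ in \eqref{eq:FP}. Summation by parts gives
$\sum_x\sum_{i,j}(\nabla_i\nabla_j\phi(x))^2=\sum_x(\Delta\phi(x))^2$. Hence the
Gaussian vector $(\sqrt\beta\,\nabla_i\nabla_j\phi(x))_{x,i,j}$ has covariance at
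most the identity, and $\mathrm E[e^{\beta q/4}]\le2^{d^2|S|/2}$. Taking for $\cE'$
the edges based at $S\cap\Lambda$, we obtain
\begin{equation}\label{eq:memup}
 \frac{\cZ_{0,N}}{\cZ^G}\,\bbE_{0,N}\big[e^{\frac\beta4h(S)}\big]
 \le(C\beta^{d/2})^{|S|}\,\cZ^* .
\end{equation}

For a lower bound on $\cZ_{0,N}$ we shift the field by a zigzag. Let
$\ell:=\lfloor\sqrt N\rfloor$ and
\[
 g(x):=\min\Big\{\sum_{i=1}^d\dist(x_i,2\ell\Z),\ \dist(x,\Lambda^c)\Big\}.
\]
This function vanishes outside $\Lambda$ and satisfies $|\Delta g|\le2d$. We have
$\nabla_eg=\pm1$ on all but $O(r_N)$ edges of $\cE$, and $\Delta g=0$ at all but
$O(r_N)$ sites. Since $w$ has period $2$ and $e^{-2\beta}\le w\le1$, the change of
variables $\phi\mapsto\phi+g$ gives
\[
 \frac{\cZ_{0,N}}{\cZ^G}\ge e^{-C\beta r_N}\,
 \mathrm E\Big[e^{-\beta\sum_x\Delta\phi(x)\Delta g(x)}\prod_{e\in\cE}w(\nabla_e\phi+1)\Big]
 \ge e^{-C\beta r_N}\,\cZ^* .
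\]
In the last step we used the symmetry $\phi\mapsto-\phi$ and $\cosh\ge1$. Together
with \eqref{eq:memup}, this proves \eqref{eq:goal} in case (B).

\subsection{The array}\label{sec:arr}

We use Propositions~\ref{th:chess} and~\ref{th:flat} of Appendix~\ref{sec:chess}
and the notation $\Xi$ introduced there. We call $\{t\}\times T$ \emph{layer $t$},
and we say that a layer is \emph{flat} if $\phi$ is constant on it. The common
height of a flat layer is integrated with respect to Lebesgue measure.

The transverse part is standard. Proposition~\ref{th:chess} with identical chains
gives
\[
 \bbE_{0,N}\Big[e^{\beta\sum_{x}\sum_{j\ge2}f_{x,j}\nabla_j\phi(x)}\Big]
 \le e^{\frac\beta2\sum_{x,j}f_{x,j}^2}
\]
for all real $f_{x,j}$. We average over independent centered Gaussian variables
$f_{x,j}$, $x\in S\cap\Lambda$, of variance $1/(2\beta)$, and find
$\bbE_{0,N}[e^{\frac\beta2h^\perp(S)}]\le2^{(d-1)|S|/2}$. By the Cauchy--Schwarz
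inequality, it remains to prove that
\begin{equation}\label{eq:par}
 \bbE_{0,N}\big[e^{\frac\beta2h^\parallel(S)}\big]\le e^{\kappa\beta|S|+b|T|}.
\end{equation}
We will reduce to defects that fill whole flat layers, cut these layers out, and
reassemble the remaining pieces without folds.

Fix $\delta\in(0,V_1(0))$. Call a slope $s$ \emph{good} if $V_1(s)\le\delta$ and
\emph{bad} otherwise, and set
\[
 \omega:=\sup\{V_2(s-s'):\ s,s'\text{ are good and have the same sign}\}.
\]
By (C1)--(C3), $\omega\to0$ as $\delta\to0$. We choose $\delta$ so that
$2\omega<\kappa$, and then take $\beta$ large.

A \emph{segment of length} $k\ge1$ is a field on the layers $0,\dots,k$ such that
layer $0$ is at height zero, the layers $1,k-1,k$ are flat, and $s_1$ and $s_k$ are
good. Its energy is
\[
 \sum_{y\in T}\Bigg[\sum_{t=1}^kV_1(s_t(y))+\sum_{t=2}^kV_2\big(s_t(y)-s_{t-1}(y)\big)
 +\frac12\sum_{t=1}^k\sum_{j=2}^d(\nabla_j\phi(t,y))^2\Bigg].
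\]
Let $Y_k$ be the partition function of such segments at inverse temperature
$\beta$, and let $m:=N/2$.

\begin{prop}\label{th:segments}
For $\beta$ large, with $\Gamma:=C\beta^{3/2}e^{\beta\omega}\ge1$, we have
\begin{align}
 Y_k&\ge(C\beta)^{-k|T|}&&\text{for all }k\ge1,\label{eq:Y1}\\
 Y_k\,Y_l&\le\Gamma^{|T|}\,Y_{k+l}&&\text{for all }k,l\ge1,\label{eq:Y2}\\
 Y_m^2&\le e^{b|T|}\,\cZ_{0,N}&&\text{for all large }N.\label{eq:Y3}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{eq:release} with $A$ equal to a flat layer minus one site. This shows that an
integral in which the layer is flat is at most $(C\sqrt\beta)^{|T|}$ times the
integral in which it is unconstrained. We call this \emph{releasing} the layer.

For \eqref{eq:Y1}, take all layers flat and all slopes within $\beta^{-1/2}$ of $1$.
These slopes are good, and by \eqref{eq:taylor} the energy is at most $Ck|T|/\beta$.
The volume of this set is $(2\beta^{-1/2})^k$. Then release the layers
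$2,\dots,k-2$.

For \eqref{eq:Y2}, attach a segment of length $l$ to the end of one of length $k$
by a vertical translation. By the symmetry $\phi\mapsto-\phi$ we may require, at the
price of a factor $2$, that the two slopes at the junction have the same sign. The
new $V_2$ terms then add up to at most $\omega|T|$. Finally, release those of the
layers $k-1,k,k+1$ that are not among $0,1,k+l-1,k+l$.

For \eqref{eq:Y3}, write $Y_m=\int Y_m(a)\,\dd a$, where $a$ is the height of the
last layer. The function $Y_m(\cdot)$ is even. Join two segments whose height increments
are $a$ and $-a$. Good slopes are bounded, so the $V_2$ terms at the junction and at
the two ends add up to $O(|T|)$. Releasing the layers $1,m-1,m,m+1,N-1$, we get
\[
 \int Y_m(a)^2\,\dd a\le e^{b|T|}\,\cZ_{0,N}.
\]
Next, fix $y_0\in T$, so that $|a|\le\sum_t|s_t(y_0)|$. For each integration variable, keep
only one $V_1$ term linking it to the previous layer, taken at $y_0$ if
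the layer is flat. By (C2) this gives $\int e^{|a|}Y_m(a)\,\dd a\le C^{m|T|}$. In view of
\eqref{eq:Y1}, for large $N$ at least half of $Y_m$ comes from $|a|\le N^{d+1}$. By
the Cauchy--Schwarz inequality, $\int Y_m(a)^2\,\dd a\ge Y_m^2/(8N^{d+1})$. Since
$|T|\ge N$, this proves \eqref{eq:Y3}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:par}]
For $y\in T$ set $J_y:=\{t:(t,y)\in S\}\cup\{1,m,m+1,N\}$. Consider a single chain
and a set $J$ of this form. Let $U$ be the smallest subset of $\{1,\dots,N\}$ that
contains $J$ and is such that $s_t$ is good whenever $t\in\{1,\dots,N\}\setminus U$ is adjacent to $U$.
Every maximal interval of $U$ meets $J$. Sums over $U$ below run over the sets
$U\supset J$ with this property. There are at most $2^{k+2|J|}$ such sets with
$|U\setminus J|=k$, since $U$ is determined by how far it extends on both sides of
each point of $J$.

Call \emph{gaps} the maximal intervals of $\{1,\dots,N\}\setminus U$. By construction,
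\begin{equation}\label{eq:constraints}
 s_t\text{ is bad for }t\in U\setminus J,\qquad
 s_t\text{ is good at both ends of each gap}.
\end{equation}
Let $\mu_{J,U}$ be the measure on chains $(\phi_1,\dots,\phi_{N-1})\in\R^{N-1}$ whose
density is the indicator of \eqref{eq:constraints} times
\[
 \exp\Bigg(-\frac\beta2\sum_{t\in U}V_1(s_t)
 -\beta\sum_{\text{gaps }[p,q]}\bigg[\sum_{t=p}^qV_1(s_t)
 +\sum_{t=p+1}^qV_2(s_t-s_{t-1})\bigg]\Bigg).
\]
We decompose according to the set $U$ of each chain, drop non-negative terms from
the energy, and apply Proposition~\ref{th:chess}. This gives
\begin{equation}\label{eq:step1}
 \cZ_{0,N}\,\bbE_{0,N}\big[e^{\frac\beta2h^\parallel(S)}\big]
 \le\prod_{y\in T}\ \sum_U\Xi(\mu_{J_y,U})^{1/|T|}.
\end{equation}

We bound $\Xi(\mu_{J,U})$ by Proposition~\ref{th:flat}. We make flat the layers
$t-1$ and $t$ for every $t$ that belongs to $U$ or is an end of a gap. As new
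variables we take the common slopes $s_t$ for $t\in U\setminus\{N\}$ and, in each gap
$[p,q]$, the heights measured from layer $p-1$. The Jacobian is one. The slope $s_N$
is determined by these variables, and we bound its weight by one. The integral then
factorizes. A gap $K$ contributes $Y_{|K|}$. An index in $J\setminus\{N\}$ contributes
$\int e^{-\beta|T|V_1/2}\le C$, and an index in $U\setminus J$ contributes
\[
 \int_{\{V_1>\delta\}}e^{-\beta|T|V_1(s)/2}\,\dd s\le C\,e^{-\beta\delta|T|/4}.
\]

It remains to reassemble the gaps. Since $m,m+1\in J$, each of the two halves
$\{1,\dots,m\}$ and $\{m+1,\dots,N\}$ is partitioned into gaps and intervals of $U$.
Each of these intervals of $U$ meets $J$, so there are at most $2|J|$ pieces in
total. We fill each interval of $U$ with a segment of the same length using
\eqref{eq:Y1}, and join all the pieces in each half using \eqref{eq:Y2}. This gives
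\[
 \prod_{\text{gaps }K}Y_{|K|}\le(C\beta)^{|U||T|}\,\Gamma^{2|J||T|}\,Y_m^2 .
\]
Altogether,
\[
 \Xi(\mu_{J,U})^{1/|T|}\le Y_m^{2/|T|}\,(C\beta\Gamma^2)^{|J|}\,
 \big(C\beta e^{-\beta\delta/4}\big)^{|U\setminus J|}.
\]
For large $\beta$ we have $C\beta e^{-\beta\delta/4}\le\frac14$, so the sum over $U$
of the last factor is at most $2\cdot4^{|J|}$. Since $2\omega<\kappa$, the sum over
$U$ in \eqref{eq:step1} is at most $Y_m^{2/|T|}e^{\kappa\beta|J_y|}$ for large
$\beta$. As $\sum_y|J_y|\le|S|+4|T|$, the bound \eqref{eq:par} follows from
\eqref{eq:Y3}.
\end{proof}

This proves \eqref{eq:goal} in case (A), and completes the proof of
Proposition~\ref{th:peierls}.

\section{An upper bound on the partition function}\label{sec:ub}

\subsection{Exponential moments of the time spent near a level}

For $a\in\R$ let $M_a:=\#\{x\in\Lambda:|\phi(x)-a|\le1\}$. We use
Proposition~\ref{th:peierls} with $\kappa:=\theta/(4C_1)$, and we set
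$\lambda:=\kappa\beta$. Let $R$ be the set given by Proposition~\ref{th:animal} for
the function $\phi-a$. Then $M_a\le|R|$ and $\theta\beta D(R)\ge4\lambda|R|$, so
\[
 \lambda M_a\le\theta\beta D(R)-3\lambda|R| .
\]
The set $R$ is connected and contains a fixed corner of $\bL$. There are at most
$(2d)^{2k}$ such sets of size $k$. Summing over them, for large $\beta$ and
uniformly in $a$ we obtain
\begin{equation}\label{eq:expM}
 \bbE_{0,N}\big[e^{\lambda M_a}\big]
 \le\sum_Re^{-3\lambda|R|}\,\bbE_{0,N}\big[e^{\theta\beta D(R)}\big]
 \le e^{b\,r_N}\sum_{k\ge1}(2d)^{2k}e^{-2\lambda k}\le e^{b\,r_N}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

Let $a$ be the midpoint of $I$. We expand the product in \eqref{eq:model} as a sum
over the set $A$ of pinned sites, and apply \eqref{eq:release} to $A$. No height
moves by more than $1/2$, so heights in $I$ stay within distance one of $a$.
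Therefore
\begin{align*}
 \frac{\cZ_{\gep,N}}{\cZ_{0,N}}\,\bbE_{\gep,N}\Big[e^{\#\{x\in\Lambda:\ \phi(x)\in I\}}\Big]
 &\le\sum_{A\subset\Lambda}(C\gep\sqrt\beta)^{|A|}\,
 \bbE_{0,N}\big[e^{M_a}\,\ind_{\{|\phi|\le1\text{ on }A\}}\big]\\
 &=\bbE_{0,N}\big[e^{M_a}\,(1+C\gep\sqrt\beta)^{M_0}\big].
\end{align*}
If $\gep\le e^{\lambda/4}$ and $\beta$ is large, then $1+C\gep\sqrt\beta\le e^{\lambda/2}$
and $\lambda\ge2$. By the Cauchy--Schwarz inequality and \eqref{eq:expM}, the right
side is at most $e^{b\,r_N}$. Both factors on the left side are at least one, so
\eqref{eq:path} follows with $c:=\kappa/4$. Since $r_N=o(N^d)$, we get $F(\gep)=0$ for
$\gep\le e^{c\beta}$. This is the lower bound in \eqref{eq:main}.

For the upper bound, pinning every site gives
$\cZ_{\gep,N}\ge\gep^{|\Lambda|}e^{-C\beta N^d}$. On the other hand,
$\cZ_{0,N}\le C^{N^d}$ for $\beta\ge1$. In case (A) this follows by keeping only the
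$V_1$ terms. In case (B) we keep only the terms $V_2(\Delta\phi(x))$ with
$x\in\Lambda$, and use that the determinant of the Dirichlet Laplacian on $\Lambda$
is a non-zero integer. Hence $F(\gep)\ge\log\gep-C\beta$, and the proof is complete.
\qed

\section{A lower bound on the partition function}\label{sec:lb}

In this section we work under the assumptions of Theorem~\ref{th:trivial}. We show
that the field can be confined at height $\ell$ at a cost of order $\ell^{-d}$ per site,
whereas the resulting gain is of order $\gep/\ell$. The constants $c,C$ may now
depend on $\beta$, but not on $\gep$, $\ell$ or $N$. The constant $b$ may also depend
on the parameter $\mu$ below.

\subsection{Confinement is cheapest around a flat profile}

Let $\Lambda':=\Lambda\cap(2+4\Z)^d$. For $\mu>0$ and $\xi\in\R^{\Lambda'}$ set
\[
 \Psi(\xi):=\bbE_{0,N}\Big[\exp\Big(-\mu\sum_{x\in\Lambda'}(\phi(x)-\xi(x))^2\Big)\Big].
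\]

\begin{prop}\label{th:maxflat}
For all $\xi$ and $N$ we have $\Psi(\xi)\le e^{bN^{d-1}}\,\Psi(0)$.
\end{prop}

\begin{proof}
In case (i) the function $\Psi$ is even. It is log-concave by Pr\'ekopa's theorem
\cite{P}, which says that marginals of log-concave functions are log-concave. Hence it
is maximal at $0$.

In case (ii), let $\cH^{\rm per}$ be the same nearest-neighbor energy on the torus
$(\Z/N\Z)^d$, and set
\[
 Q(\xi):=\int\exp\Big(-\beta\cH^{\rm per}(\phi)
 -\mu\sum_{x\in\Lambda'}(\phi(x)-\xi(x))^2\Big)\,\dd\phi .
\]
Applying \eqref{eq:release} to layer $0$ gives $\cZ_{0,N}\Psi(\xi)\le C^{|T|}Q(\xi)$.

The interactions are even and of nearest-neighbor type. Hence for $\nu>0$ the measure
$\exp(-\beta\cH^{\rm per}-\nu\sum_x\phi(x)^2)\,\dd\phi$ is reflection positive with
respect to the planes $\{x_i=4k\}$. For such a measure and bounded functions $g_x\ge0$, the chessboard
estimate (\cite{FILS}, \cite[\S5.3]{Bi}) states that
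\[
 \Big\langle\prod_{x\in\Lambda'}g_x(\phi(x))\Big\rangle
 \le\prod_{x\in\Lambda'}\Big\langle\prod_{z\in\Lambda'}g_x(\phi(z))\Big\rangle^{1/|\Lambda'|}.
\]
We take $g_x(t)=e^{-\mu(t-\xi(x))^2}$ and let $\nu\downarrow0$. Since $\cH^{\rm per}$ is
invariant under adding a constant to $\phi$, we get $Q(\xi)\le Q(0)$.

It remains to show that $Q(0)\le e^{b|T|}\cZ_{0,N}\Psi(0)$. Write $Q(0)=\int e^{-G}$.
By (C2) we have $G\ge b^{-1}\sum_x\phi(x)^2-CN^d$, so $\int e^{-G/2}\le e^{bN^d}$.
Restricting to $|\phi|\le1$ gives $\int e^{-G}\ge e^{-bN^d}$. By Jensen's inequality,
$G$ and hence $\sum_x\phi(x)^2$ have mean at most $bN^d$ under $e^{-G}\dd\phi/Q(0)$.
This measure is invariant under translation by $4e_1$. So at least half of $Q(0)$
comes from the event
\[
 \sum_{y\in T}\big(\phi(1,y)^2+\phi(N-1,y)^2\big)\le b|T| .
\]
On this event we integrate out layer $0$, which gives a factor at most $C^{|T|}$.
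We then insert the boundary terms $V_1(\phi(1,y))+V_1(\phi(N-1,y))$, whose sum is at
most $b|T|$ by \eqref{eq:taylor}. This yields the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th:trivial}}

We have $\cZ_{0,N}\ge C^{-N^d}$ and $\int e^{-\beta\cH/2}\le C^{N^d}$. Hence, for a
suitable $C$, the event $E:=\{\cH\le CN^d\}$ has $\bbP_{0,N}$-probability at least
$1-e^{-N^d}$. On $E$ the sum of the squared gradients is at most $CN^d$.

Fix a large integer $\ell$ and let $N$ be much larger. Split $\Lambda$ into a grid of
boxes with sides between $\ell$ and $2\ell$. On each box let $\xi$ be the multiple of $\ell$
nearest to the average of $\phi$. On $E$, Poincar\'e's inequality gives
$\sum_{x\in\Lambda}(\phi(x)-\xi(x))^2\le C\ell^2N^d$. Applied to pairs of adjacent boxes
and to the boxes next to $\{x_1=0\}$, it also shows the following. The increments of
$\xi/\ell$ from box to box in direction $e_1$, starting from zero, have absolute values
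that add up to at most $CN^d/\ell^d$. So $\xi$ takes at most $e^{CN^d/\ell^d}$ values on
$E$. With $\mu:=\ell^{-d-2}$ we obtain
\[
 \tfrac12\le\bbP_{0,N}(E)\le e^{CN^d/\ell^d}\,\sup_\xi\Psi(\xi).
\]
By Proposition~\ref{th:maxflat}, $\Psi(0)\ge e^{-C_2N^d/\ell^d}$ for large $N$, where
$C_2$ does not depend on $\ell$. If $\ell^d\ge2C_2$ and $N$ is large, it follows that
\[
 \bbP_{0,N}\Big(E\cap\Big\{\sum_{x\in\Lambda'}\phi(x)^2\le2C_2\ell^2N^d\Big\}\Big)
 \ge\tfrac14\,e^{-C_2N^d/\ell^d}.
\]

On this event, at least half of the sites $x\in\Lambda'$ have $|\phi(x)|\le C\ell$ and all
gradients within distance $2$ of $x$ bounded by $C$. By the pigeonhole principle, there
is an integer $a$ with $|a|\le C\ell$ such that at least $cN^d/\ell$ of these sites
satisfy $|\phi(x)-a|\le1$. For one deterministic value of $a$, this happens with
probability at least $(c/\ell)\,e^{-C_2N^d/\ell^d}$.

We now subtract $a$ from all the heights in $\Lambda$. This changes only $O(N^{d-1})$
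terms of $\cH$. By \eqref{eq:taylor} and the Cauchy--Schwarz inequality, on $E$ the
energy increases by at most $C(\ell N^{d-1/2}+\ell^2N^{d-1})=o(N^d)$. Call
$x\in\Lambda'$ \emph{low} if $|\phi(z)|\le C$ for all $z$ with $|z-x|\le2$. We have shown
that
\begin{equation}\label{eq:low}
 \bbP_{0,N}\big(\text{at least }cN^d/\ell\text{ sites are low}\big)
 \ge e^{-C_2N^d/\ell^d-o(N^d)}.
\end{equation}

Under $\bbP_{0,N}$ the heights on $\Lambda'$ are conditionally independent given the
other heights. Let $p_x$ be the conditional density of $\phi(x)$ at zero. If $x$ is low
then $p_x\ge c$, by (C1) and (C2). Allowing pinning only on $\Lambda'$, we get
\[
 \frac{\cZ_{\gep,N}}{\cZ_{0,N}}\ge\bbE_{0,N}\Big[\prod_{x\in\Lambda'}(1+\gep p_x)\Big].
\]
With \eqref{eq:low}, this gives $F(\gep)\ge c\,\gep/\ell-C_2/\ell^d$ for all $\gep\le1$
and all $\ell\ge C$. Choosing $\ell=\lceil K\gep^{-1/(d-1)}\rceil$ with a large constant
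$K$ completes the proof. \qed

\appendix

\section{Some chessboard estimates}\label{sec:chess}

Let $(\mu_y)_{y\in T}$ be finite positive measures on $\R^k$, and let $f_{y,j}\in\R^k$
for $y\in T$ and $2\le j\le d$. We set
\[
 \Xi\big((\mu_y),f\big):=\int\exp\Big(-\frac\beta2\sum_{y\in T}\sum_{j=2}^d
 \|u_{y+e_j}-u_y-f_{y,j}\|_2^2\Big)\prod_{y\in T}\mu_y(\dd u_y).
\]
We write $\Xi(\mu)$ for this quantity when all the $\mu_y$ equal $\mu$ and $f=0$. The
next inequality combines Gaussian domination with the chessboard estimate
\cite{FSS,FL,FILS}. We recall its proof because we need it for general measures.

\begin{prop}\label{th:chess}
We have $\Xi((\mu_y),f)\le\prod_{y\in T}\Xi(\mu_y)^{1/|T|}$.
\end{prop}

\begin{proof}
Suppose first that $T=\Z/N\Z$. Let $q_u\in L^2(\R^k)$ be the unit vector proportional to
$z\mapsto e^{-\beta\|z-u\|_2^2}$, so that
$\langle q_u,q_v\rangle=e^{-\beta\|u-v\|_2^2/2}$. The operator
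$A_y:=\int|q_u\rangle\langle q_u|\,\mu_y(\dd u)$ is positive and of trace class. Let
$\tau_y$ be the unitary translation that maps $q_u$ to $q_{u-f_y}$. H\"older's
inequality for Schatten norms gives
\[
 \Xi\big((\mu_y),f\big)=\Tr(A_1\tau_1\cdots A_N\tau_N)
 \le\prod_y\big(\Tr A_y^N\big)^{1/N}=\prod_y\Xi(\mu_y)^{1/N}.
\]
In general we apply this in the directions $e_2,\dots,e_d$ in turn. Each time, a slice
orthogonal to the current direction is treated as a single variable, and its internal
couplings are included in its measure.
\end{proof}

Now let $k=N-1$, so that $u_y=\phi(\cdot,y)$ is a chain, and suppose that $\mu$ has a
density. For $P\subset\{1,\dots,N-1\}$, let $\Xi^P(\mu)$ be the integral with the same
integrand as $\Xi(\mu)$ in which the layers in $P$ are flat.

\begin{prop}\label{th:flat}
If $\beta\ge2\pi$, then $\Xi(\mu)\le\Xi^P(\mu)$.
\end{prop}

\begin{proof}
Write $\Xi^P(\mu)=\int_{\R^P}g(a)\,\dd a$, where $a$ is the vector of heights of the flat
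layers. In $\Xi(\mu)$, fix the restriction $\psi_y\in\R^P$ of each chain to $P$. The
transverse couplings inside these layers give the factor
\[
 \rho(\psi):=\exp\Big(-\frac\beta2\sum_{y,j}\|\psi_{y+e_j}-\psi_y\|_2^2\Big).
\]
By Proposition~\ref{th:chess}, the integral over the other layers is at most
$\prod_yg(\psi_y)^{1/|T|}$, which is at most $|T|^{-1}\sum_yg(\psi_y)$. Hence
\[
 \Xi(\mu)\le\frac1{|T|}\sum_{y\in T}\int g(\psi_y)\,\rho(\psi)\,\dd\psi .
\]
For each $y$, keep in $\rho$ only the edges of a spanning tree of $T$, and integrate out
the variables $\psi_{y'}$ with $y'\ne y$, starting from the leaves. Each scalar variable
gives a factor $\sqrt{2\pi/\beta}\le1$. What remains is $\int g(a)\,\dd a$.
\end{proof}

\end{document}
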